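\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\crit}{\alpha_{\mathrm{crit}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Flows Coming Out of a Double Cone]{Rotational Symmetry and Classification of Mean Curvature Flows Coming Out of a Double Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every unit-regular, cyclic, integral Brakke flow coming out of a round double cone in $\R^{n+1}$, $n\ge2$, is rotationally symmetric, and that any two such flows are nested. Nothing is assumed about mean-convexity, self-similarity, smoothness or entropy. When the two cone angles are equal we list all of these flows. Depending on the angle there are exactly one, three or five up to scaling, of which one, two or three are self-expanders.
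\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$. A hypersurface $\Sigma^n\subset\R^{n+1}$ with unit normal $\nu$ and mean curvature vector $H\nu$ is a \emph{self-expander} if
\[H=\tfrac12\langle x,\nu\rangle,\]
that is, if $\sqrt t\,\Sigma$ is a mean curvature flow (MCF). Write $x=(y,z)\in\R^n\times\R$ and $r=|y|$. For $\alpha,\beta\in(0,\pi/2)$, the \emph{double cone} with angles $\alpha$ and $\beta$ is
\[\D_{\alpha,\beta}=\{r=R_0(z)\},\qquad R_0(z)=\max\{z\tan\alpha,\,-z\tan\beta\},\]
and we put $\D_\alpha=\D_{\alpha,\alpha}$.

Double cones are the basic example of non-uniqueness for MCF. Each nappe is a Lipschitz graph, so the work of Ecker-Huisken \cite{EH} provides a \emph{two-sheeted} self-expander $\Sigma_0$ asymptotic to $\D_{\alpha,\beta}$. It consists of an entire graph in $\{z>0\}$ and another in $\{z<0\}$. Angenent-Chopp-Ilmanen \cite{ACI} found a connected, or \emph{one-sheeted}, self-expander of revolution asymptotic to $\D_\alpha$ once $\alpha$ reaches a critical angle. Helmensdorfer \cite{Hel} showed that there are at least two above that angle. It was asked in \cite[p.~1940]{ACI} whether a double cone has an evolution which is not rotationally symmetric.

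Fong-McGrath \cite{FM} proved that mean-convex self-expanders asymptotic to one round cone, or to two coaxial ones, are rotationally symmetric. Bernstein-Wang \cite[Lemma 8.3]{BW} weakened mean-convexity to weak stability. For double cones, Chen \cite{Chen1} then obtained the symmetry of all smooth flows. In \cite{Chen2} he extended this to unit-regular, cyclic, integral Brakke flows under two further hypotheses: the flow is smooth on an initial time interval, and the cone has entropy less than $2$. He expected the second to be redundant. Chen also constructed flows out of cones which are not self-similar, and classified the flows out of generic cones of small entropy in low dimensions \cite{Chen2,Chen3}. Symmetry can fail for other rotationally symmetric cones, by the self-expanders of high genus of Shao-Zou \cite{SZ}.

In this article we remove both hypotheses of \cite{Chen2}. By a \emph{weak evolution} of a cone we mean a unit-regular, cyclic, integral Brakke flow $(\mu_t)_{t\ge0}$ starting from it (Definition \ref{Dweak}). This is the usual class of flows through singularities. It contains the flows obtained by elliptic regularization or as limits of smooth embedded flows, and it excludes sudden vanishing and triple junctions. In this class the question of \cite{ACI} has a negative answer in every dimension and for all angles.

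\begin{theorem}\label{TMain}
Every weak evolution of $\D_{\alpha,\beta}$ is rotationally symmetric and smooth away from the axis. More precisely,
\[\mu_t=\Hn\llcorner\{r=R(z,t)>0\}\]
for a continuous function $R:\R\times[0,\infty)\to[0,\infty)$, called its profile.

Furthermore, the profiles of any two weak evolutions of $\D_{\alpha,\beta}$ satisfy either $R_1\le R_2$ everywhere or $R_2\le R_1$ everywhere.
\end{theorem}

For the cones considered in \cite{ACI} we go on to find all the evolutions.

\begin{theorem}\label{TClass}
For each $n\ge2$ there is $\crit\in(0,\pi/2)$ such that, up to parabolic dilation, the weak evolutions of $\D_\alpha$ are exactly the following.
\begin{itemize}
\item If $\alpha<\crit$: the two-sheeted self-expander $\Sigma_0$.
\item If $\alpha=\crit$: $\Sigma_0$, a one-sheeted self-expander $\Sigma_1$, and one flow from $\Sigma_1$ to $\Sigma_0$.
\item If $\alpha>\crit$: $\Sigma_0$, two one-sheeted self-expanders $\Sigma_1,\Sigma_2$ (of which $\Sigma_1$ has the narrower neck), one flow from $\Sigma_1$ to $\Sigma_0$, and one flow from $\Sigma_1$ to $\Sigma_2$.
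\end{itemize}
Here a flow $M_t$ goes from $\Sigma$ to $\Sigma'$ if $t^{-1/2}M_t$ tends to $\Sigma$ as $t\to0$ and to $\Sigma'$ as $t\to\infty$. The flow to $\Sigma_2$ is smooth for all $t>0$, and the flow to $\Sigma_0$ disconnects at a positive finite time.
\end{theorem}

To our knowledge, the upper bound of three on the number of self-expanders is new even for smooth hypersurfaces of revolution.

The symmetry is proved by moving planes, as in Schoen \cite{Schoen} and Chen \cite{Chen1,Chen2}. Like \cite{Chen2}, we rely on the Hopf lemma for singular flows of Choi-Haslhofer-Hershkovits-White \cite{CHHW}. We show that every double cone has entropy less than $2$, and we apply the Hopf lemma at an extremal chord or singular point, which needs no initial smoothness. The nesting comes from intersection counting in the manner of Altschuler-Angenent-Giga \cite{AAG}. To count self-expanders we show that all turning points of the shooting curve bend the same way, a familiar strategy for boundary value problems (see e.g.\ \cite{KLO}).

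Two cases are not settled here. One is that of flows with triple junctions, which exist by \cite{Chen2}; see \cite{BM} for the analogous problem for soap films. The other is that of two coaxial cones in the same closed half-space. These are allowed in \cite{FM} under mean-convexity, but our reflection argument does not apply to them.

\section{One-Sheeted Self-Expanders}

In this section we count the one-sheeted self-expanders of revolution which are even in $z$. A family of hypersurfaces $\{r=R(z,t)\}$ with $R>0$ moves by mean curvature if and only if
\begin{equation}\label{Epde}
R_t=\frac{R_{zz}}{1+R_z^2}-\frac{n-1}{R}.
\end{equation}
The even solutions of the form $\sqrt t\,U(z/\sqrt t)$ are therefore given by
\begin{equation}\label{Eode}
(\arctan U')'=\frac{n-1}{U}+\frac{U-zU'}{2},\qquad U(0)=\rho>0,\quad U'(0)=0.
\end{equation}
We denote the solution by $U_\rho$. This shooting problem is studied in \cite{ACI,Hel}. We need two derivatives in $\rho$, so we prove the following lemma in full.

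\begin{lemma}\label{Lshoot}
$U_\rho$ is defined on $\R$, and $U_\rho'>0$ for $z>0$. There is a positive $C^2$ function $\ell(\rho)$ such that for $j=0,1,2$,
\begin{equation}\label{Easym}
\partial_\rho^jU_\rho=\ell^{(j)}(\rho)z+O(z^{-1}),\qquad \partial_\rho^jU'_\rho=\ell^{(j)}(\rho)+O(z^{-2})
\end{equation}
as $z\to\infty$, locally uniformly in $\rho$. Moreover $\ell(\rho)\to\infty$ as $\rho\to0$ and as $\rho\to\infty$.
\end{lemma}

\begin{proof}
Since $U''>0$ wherever $U'=0$, we have $U'>0$ and $U>\rho$ for $z>0$. The function $W=U-zU'$ satisfies $W(0)=\rho$ and
\[W'=-z(1+U'^2)\Big(\frac{n-1}U+\frac W2\Big),\]
so $-2(n-1)/\rho\le W\le\rho$. As $(U/z)'=-W/z^2$, the solution is global, and $U/z$ converges to a limit $\ell(\rho)$ locally uniformly in $\rho$. Also
\begin{equation}\label{Ebounds}
\rho<U\le\rho+\ell z\qquad(z>0),
\end{equation}
so $\ell>0$. Integrating \eqref{Eode} and using \eqref{Ebounds},
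\[\frac\pi2>\int_0^z\Big(\frac{n-1}U+U\Big)-\frac{zU(z)}2\ge\int_0^z\frac{n-1}{\rho+\ell\zeta}\,d\zeta+\frac{z(\rho-\ell z)}2.\]
The choice $z=1$ shows that $\ell\to\infty$ as $\rho\to0$. The choice $z=\rho/(2\ell)$ gives $\ell>\rho^2/(4\pi)$.

Now restrict $\rho$ to a compact interval, and put $\xi=U/z$ and $\eta=zW$. Then $U'=\xi-\eta/z^2$ and
\[\xi'=-z^{-3}\eta,\qquad\eta'=z\,\Psi(\xi,\eta,z^{-2}),\]
where
\[\Psi(\xi,\eta,s)=s\eta-\big(1+(\xi-s\eta)^2\big)\Big(\frac{n-1}\xi+\frac\eta2\Big).\]
For $z\ge3$, $\xi$ stays in a compact subset of $(0,\infty)$, and $\eta\Psi<0$ when $|\eta|\ge4(n-1)/\xi$. So $\eta$ is bounded. Hence the derivatives of $\Psi$ are bounded along the solutions, and $\Psi_\eta\le-\frac14$ for $z$ larger than some $z_0$.

The functions $\xi_j=\partial_\rho^j\xi$ and $\eta_j=\partial^j_\rho\eta$, $j=1,2$, satisfy
\[\xi_j'=-z^{-3}\eta_j,\qquad\eta_j'=z(\Psi_\eta\eta_j+\Psi_\xi\xi_j+E_j),\]
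where $E_1=0$ and $E_2$ is a quadratic form in $(\xi_1,\eta_1)$ with bounded coefficients. If $E_j$ is bounded, the second equation gives $|\eta_j(z)|\le C(1+\max_{[z_0,z]}|\xi_j|)$. Gronwall's inequality applied to the first then bounds $\xi_j$, and hence $\eta_j$. We use this for $j=1$ and then for $j=2$. Thus $\xi_j'=O(z^{-3})$ uniformly in $\rho$, which gives $\ell\in C^2$ and \eqref{Easym}.
\end{proof}

\begin{proposition}\label{Pfold}
The function $\ell$ has exactly one critical point $\rho_*$. Consequently, with $\crit=\arctan\ell(\rho_*)$, the equation $\ell(\rho)=\tan\alpha$ has no solution if $\alpha<\crit$, one if $\alpha=\crit$, and two if $\alpha>\crit$.
\end{proposition}

\begin{proof}
Since $\ell\to\infty$ at both ends of $(0,\infty)$, it suffices to show that $\ell'(\rho)=0$ implies $\ell''(\rho)>0$. Fix such a $\rho$, and set
\[a=\frac1{1+U'^2},\qquad v=\partial_\rho U,\qquad w=\partial_\rho^2U,\]
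\[Lf=(af')'+\frac z2f'+\Big(\frac{n-1}{U^2}-\frac12\Big)f.\]
We have $v(0)=1$ and $v'(0)=w(0)=w'(0)=0$. Differentiating \eqref{Eode} in $z$ and in $\rho$ gives
\begin{equation}\label{Elin}
LU'=-\tfrac12U',\qquad Lv=0,\qquad Lw=(2a^2U'v'^2)'+\frac{2(n-1)v^2}{U^3}.
\end{equation}

We first claim that $v>0$. As in the Liouville theorem of \cite{FM}, we consider a quotient. On $(0,\infty)$ the function $\varphi=v/U'$ solves $a\varphi''+b\varphi'=\varphi/2$ for a smooth function $b$. It tends to $+\infty$ as $z\to0$, and to $0$ as $z\to\infty$ by \eqref{Easym}. It cannot have a negative minimum, so $v\ge0$. A zero of $v$ would then be a double zero, which is impossible.

Next define
\[g(z)=\exp\int_0^z\frac{\zeta\,d\zeta}{2a(\zeta)},\qquad J=gv,\qquad Y=\frac{aJ'}g=av'+\frac z2v.\]
We claim that $J'<0$ on $(0,\infty)$ and $J(\infty)=0$. The equation $Lv=0$ reads
\[Y'=\Big(1-\frac{n-1}{U^2}\Big)v.\]
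By \eqref{Easym}, $Y$ is bounded, and $Y'\ge v/2$ for large $z$. So $v$ is integrable and $Y(\infty)=\lim zv/2$ exists. This forces $Y(\infty)=0=Y(0)$. Since $U$ is strictly increasing, $Y'$ vanishes at most once, passing from negative to positive. Hence $Y<0$ and $J'<0$. For large $z$ we have $g'/g\le Cz$, so
\[-J'(z)\ge-g(z)Y(z)\ge\frac{g(z)}2\int_z^{z+1/z}\frac Jg\ge\frac{c\,J(\infty)}z\]
with $c>0$. As $J'$ is integrable, $J(\infty)=0$.

Finally consider the Wronskian
\[\Omega=ga(vw'-wv')=a(Jw'-wJ')+\tfrac12zwJ.\]
It satisfies $\Omega(0)=0$ and $\Omega'=J\,Lw$. By \eqref{Elin},
\[\big(\Omega-2a^2U'v'^2J\big)'=\frac{2(n-1)v^2J}{U^3}-2a^2U'v'^2J'>0.\]
So $\Omega>0$ on $(0,\infty)$ and $\liminf_{z\to\infty}\Omega>0$. The first fact shows that $w/v$ increases from $0$, whence $\ell''(\rho)\ge0$. If $\ell''(\rho)=0$, then $zw$ is bounded and $w'\to0$. In that case $\Omega\to0$ along a sequence $z_k\to\infty$ with $J'(z_k)\to0$, contradicting the second fact.
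\end{proof}

\section{Entropy of Double Cones}

The Gaussian area of a hypersurface $S$ with center $p$ is
\[F_p(S)=(4\pi)^{-n/2}\int_Se^{-|x-p|^2/4}\,d\Hn.\]
The \emph{entropy} of $S$ is the supremum of $F_p(\lambda S)$ over all $p$ and all $\lambda>0$. The entropy of a measure is defined in the same way. This section is devoted to the following bound.

\begin{proposition}\label{Pentropy}
Every double cone $\D_{\alpha,\beta}$ has entropy less than $2$.
\end{proposition}

We reduce it to an inequality for centers on the axis. Let $S_N$ be the length of a centered Gaussian vector in $\R^N$ with covariance $2I$. Write $\sigma=\sin\alpha$ and $c=\cos\alpha$, and put
\[G_N(\alpha,b)=\sigma^{N-1}\,\E\,e^{bcS_N}.\]

\begin{lemma}\label{LG}
For $N\ge2$ and $b\ge0$ we have $G_N(\alpha,b)\le2e^{b^2}-1$.
\end{lemma}

\begin{proof}
Let $w=\sigma^{N-1}$, $G=G_N(\alpha,b)$ and $Q=2e^{b^2}-1$. With $(x)_j$ the rising factorial, $\E S_N^{2j}=4^j(N/2)_j$. Therefore
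\[w\,\E\cosh(bcS_N)=\sum_{j\ge0}a_j\frac{b^{2j}}{j!},\qquad a_j=wc^{2j}\frac{(N/2)_j}{(1/2)_j}.\]
By Cauchy-Schwarz, $G\cdot G_N(\alpha,-b)\ge w^2$. So if $a_j\le a$ for all $j\ge1$, then
\[G+\frac{w^2}G\le2w\,\E\cosh(bcS_N)\le2w+a(Q-1).\]
The function $x+w^2/x$ increases on $[w,\infty)$, which contains $G$ and $Q$. It is thus enough to find such a bound $a$ with
\begin{equation}\label{EaQ}
aQ(Q-1)\le(Q-w)^2.
\end{equation}

Suppose $w\le\frac12$. Then \eqref{EaQ} holds with $a=1$. From the formula for the volume of a sphere,
\[2a_j=\frac{|S^{N-1}(\sigma)\times S^{2j}(c)|}{|S^{N+2j-1}|}.\]
The product in the numerator is the zero set in $S^{N+2j}$ of a quadratic form. It meets almost every great circle in at most four points, while an equator meets almost every great circle in two. Crofton's formula gives $a_j\le1$.

Suppose $w>\frac12$. Then \eqref{EaQ} holds with $a=4w(1-w)$, since the difference of its two sides is $((2w-1)Q-w)^2$. We claim that
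\begin{equation}\label{Ec}
Nc^2\le4(1-w),\qquad(N+2)c^2\le3.
\end{equation}
For $N=2$ both follow from $c^2=1-w^2$. For $N=3$ the first follows from $c^2=1-w$. For $N\ge4$ it follows from
\[Nc^2\le\frac{2N}{N-1}\log\frac1w\le\frac{16\log2}3(1-w).\]
For $N\ge3$ the second follows from the first, because $c^2\le1-w<\frac12$. Now $a_1=wNc^2$, and $a_{j+1}/a_j=c^2(N+2j)/(2j+1)\le c^2(N+2)/3$ for $j\ge1$. So \eqref{Ec} gives $a_j\le4w(1-w)$ for all $j\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pentropy}]
Let $p=(y_0,2b)$ and $\kappa=|y_0|^2/4$. After exchanging the nappes we may assume $b\ge0$. Parametrize the upper nappe by $X\in\R^n\mapsto x=(\sigma X,c|X|)$. The area element is $\sigma^{n-1}dX$, and
\[|x-p|^2=|X-\sigma y_0|^2+4c^2\kappa-4bc|X|+4b^2.\]
So the Gaussian area of this nappe is $\sigma^{n-1}e^{-b^2-c^2\kappa}\,\E e^{bc|X|}$, where $X$ is now Gaussian with mean $\sigma y_0$ and covariance $2I$. By the standard series for the noncentral $\chi^2$ distribution, the law of $|X|$ is the mixture of the laws of $S_{n+2k}$, $k\ge0$, with weights $e^{-\sigma^2\kappa}(\sigma^2\kappa)^k/k!$. The lower nappe is treated in the same way, and we obtain
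\[F_p(\D_{\alpha,\beta})=\sum_{k\ge0}\frac{e^{-\kappa}\kappa^k}{k!}\,e^{-b^2}\big[G_{n+2k}(\alpha,b)+G_{n+2k}(\beta,-b)\big].\]
Since $G_N(\beta,-b)<1$, Lemma \ref{LG} gives $F_p<2$.

The function $p\mapsto F_p$ is continuous. Its upper limit as $|p|\to\infty$ is at most $1$, because divergent translates of the cone subconverge to a hyperplane or to the empty set. Hence $\sup_pF_p<2$. The cone is dilation invariant, so this supremum is its entropy.
\end{proof}

\section{Weak Evolutions and Their Ends}

In this section we fix the class of flows, record the results we quote, and describe the flows far from the vertex. From now on $\D=\D_{\alpha,\beta}$.

For an integral Brakke flow $(\mu_t)$ (see \cite{Ilm}), let $M$ be the closure of $\bigcup_t\spt\mu_t\times\{t\}$, and let $M_t$ be its slice at time $t$. We also write $M$ for the flow itself, and $M^\lambda$ for its parabolic dilation $M^\lambda_t=\lambda^{-1}M_{\lambda^2t}$. A point of $M$ is \emph{regular} if the flow is smooth, embedded and of multiplicity one in a space-time neighborhood of it. The flow is \emph{unit-regular} if every point of Gaussian density one after the initial time is regular. It is \emph{cyclic} if for almost every $t$ the mod $2$ flat chain of $\mu_t$ has no boundary.

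\begin{definition}\label{Dweak}
A flow is \emph{admissible} if it is a unit-regular, cyclic, integral Brakke flow. It \emph{starts from} $S$ at time $t_0$ if $\mu_{t_0}=\lim_{t\downarrow t_0}\mu_t=\Hn\llcorner S$. A \emph{weak evolution} of $\D$ is an admissible flow on $[0,\infty)$ which starts from $\D$ at time $0$.
\end{definition}

We use the following standard facts.

\emph{Compactness} \cite{Ilm,W05,W09,SW}. Entropy does not increase along an integral Brakke flow, and it bounds all Gaussian densities. A sequence of admissible flows with bounded entropy subconverges to an admissible flow. After the initial time the supports converge locally in the Hausdorff sense, and the convergence is smooth near regular points of the limit. Every smooth properly embedded hypersurface of finite entropy has an admissible flow starting from it.

\emph{Avoidance} \cite{Ilm,W24}. For two integral Brakke flows in $\R^{n+1}$, compact or not, $\dist(M_t,M'_t)\ge\dist(\spt\mu_s,\spt\mu'_s)$ whenever $t>s$.

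A point is \emph{tame} if the time $-1$ slice of every tangent flow there is smooth with multiplicity one outside a set of $\mathcal H^{n-1}$-measure zero.

\begin{theorem}[Hopf lemma {\cite[Section 3]{CHHW}}]\label{THopf}
Let $(x_0,t_0)$ be a tame point of two integral Brakke flows $M^1,M^2$. Let $\mathbb H$ be an open half-space with $x_0\in\partial\mathbb H$ such that $\partial\mathbb H$ is not a tangent flow of either flow at $(x_0,t_0)$. Suppose that for some $\delta>0$ the regular parts of $M^1_t$ and $M^2_t$ are disjoint in $\mathbb H\cap B_\delta(x_0)$ for all $t\in(t_0-\delta^2,t_0)$. Then both flows are smooth at $(x_0,t_0)$, with distinct tangent planes.
\end{theorem}

\begin{lemma}[cf.\ {\cite[Section 3]{Chen2}}]\label{Ltame}
Every point of a weak evolution of $\D$ at a positive time is tame.
\end{lemma}

\begin{proof}
The time $-1$ slice of a tangent flow is an integral varifold shrinker. It is cyclic by \cite{W09} and has entropy less than $2$ by Proposition \ref{Pentropy}. The same holds for its tangent cones. Such a cone with $n-1$ directions of translation invariance consists of an even number, less than four, of half-hyperplanes counted with multiplicity. So it is a hyperplane of multiplicity one. By Allard's theorem and dimension reduction, the singular set of the shrinker has dimension at most $n-2$.
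\end{proof}

\begin{lemma}\label{Lends}
There are constants $\Lambda$ and $C$, depending only on $\D$, such that every weak evolution of $\D$ has the following properties for $t>0$.
\begin{enumerate}
\item $M_t\cap\{|z|\le\Lambda\sqrt t\}\subset B_{C\sqrt t}(0)$.
\item In $\{|z|\ge\Lambda\sqrt t\}$ the flow is regular. It is a graph $r=R(z,\theta,t)$ over all $\theta\in S^{n-1}$, with $R_0/2\le R\le2R_0$ and
\[|R-R_0|+|\nabla_\theta R|+|z|\,|\partial_z(R-R_0)|\le Ct/|z|.\]
\end{enumerate}
Moreover, suppose that admissible flows of bounded entropy start at times $t_j\to0$ from sets which converge to $\D$ smoothly, with multiplicity one, on compact subsets of $\R^{n+1}\setminus\{0\}$. Then a subsequence converges to a weak evolution of $\D$.
\end{lemma}

\begin{proof}
Comparison with shrinking spheres gives $\dist(x,\D)\le\sqrt{2nt}$ on $M_t$, and hence (1). By scaling, it suffices to prove (2) for $|z|=1$ and small $t$.

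Take any sequence of weak evolutions, and points $(x_j,t_j)$ in their supports with $\frac12\le|z_j|\le2$ and $0<t_j\to0$. Translate $x_j$ to the origin, and dilate so that $t_j$ becomes $1$. The cones subconverge to a hyperplane. A limit flow is supported in this hyperplane and contains $(0,1)$, and by the monotonicity formula its Gaussian densities are at most one. Being unit-regular, it is the static hyperplane for $t>0$. So the convergence is smooth there.

Consequently there is $t_*>0$, depending only on $\D$, such that the part of $M$ with $\frac12<|z|<2$ and $0<t<t_*$ is regular and has tangent planes close to those of $\D$. On this part, $(x,t)\mapsto(z,\theta,t)$ is an injective, proper local diffeomorphism into $\{\frac12<|z|<2\}\times S^{n-1}\times(0,t_*)$. Its image is open and closed, and meets both components because $\mu_t\to\mu_0$. So this part of $M$ is a full graph.

The graph function has bounded gradient, solves a uniformly parabolic quasilinear equation with smooth coefficients, and takes the smooth initial value $R_0$ continuously. Parabolic estimates up to the initial time bound all its derivatives near $|z|=1$. Hence $R-R_0$ and its spatial derivatives are $O(t)$ there, which proves (2).

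This argument uses only an entropy bound and the local smoothness of the initial set. So the flows in the last assertion are uniformly smooth for a short time, up to the initial time, on each compact set away from the origin. Their mass in $B_\delta(0)$ is at most $C\delta^n$. Any limit therefore starts from $\D$.
\end{proof}

\section{Main Results}

We now prove the theorems stated in the introduction. Theorem \ref{TMain} is the combination of Propositions \ref{Psym} and \ref{Porder}.

\begin{proposition}\label{Psym}
Let $M$ be a weak evolution of $\D$. Its singular points lie on the axis, and any two points of $M_t$ at the same height $z$ have the same $r$. Moreover $\mu_t=\Hn\llcorner\{r=R(z,t)>0\}$, where $R\ge0$ is continuous on $\R\times[0,\infty)$ and is a smooth solution of \eqref{Epde} on $\{R>0,\ t>0\}$.
\end{proposition}

\begin{proof}
Fix a unit vector $e$ orthogonal to the axis. A \emph{chord} at time $t>0$ is a pair of distinct points $p,q\in M_t$ with $p-q$ parallel to $e$. Consider the triples $(p,q,t)$ such that either $p,q$ is a chord at time $t$, or $p=q$ and $(p,t)$ is a singular point. Let $Z$ be the closure of this set in $\R^{n+1}\times\R^{n+1}\times(0,\infty)$, and put
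\[m(p,q,t)=\tfrac12\langle p+q,e\rangle.\]
We claim that $m\le0$ on $Z$.

For a chord $p=(r_1\theta_1,z)$, $q=(r_2\theta_2,z)$ we have
\[2|m|\,|p-q|=|r_1^2-r_2^2|,\qquad|p-q|\ge\sqrt{r_1r_2}\,|\theta_1-\theta_2|.\]
So Lemma \ref{Lends} gives $|m|\le Ct/|z|$ if $|z|\ge\Lambda\sqrt t$. All other chords, and all singular points, lie in $B_{C\sqrt t}(0)$. Hence $Z\cap\{m\ge\delta,\ t\le t_1\}$ is compact for all $\delta,t_1>0$.

If the claim fails, then $m$ has a positive maximum $s$ on $Z\cap\{t\le t_1\}$ for some $t_1$. Choose a maximum point $(p,q,t_0)$ with $t_0>0$ least. Let $M^*$ be the reflection of $M$ in $\Pi=\{\langle x,e\rangle=s\}$. Then $q\in M_{t_0}\cap M^*_{t_0}$. No chord before time $t_0$ has $m=s$, so
\begin{equation}\label{Edisjoint}
M_t\cap M_t^*\subset\Pi\qquad\text{for }0<t<t_0.
\end{equation}
Both flows are tame by Lemma \ref{Ltame}. If a hyperplane is a tangent flow at some point, it has multiplicity one by Proposition \ref{Pentropy}. That point is then regular and has no other tangent flow.

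Suppose $p\ne q$, so that $q\notin\Pi$. Choose a half-space with $q$ on its boundary, such that the boundary is not a tangent flow of $M$ or $M^*$ at $(q,t_0)$. By \eqref{Edisjoint} and Theorem \ref{THopf}, both flows are regular at $(q,t_0)$ and they meet transversally there. They then meet near $q$ at slightly earlier times, contradicting \eqref{Edisjoint}.

Suppose $p=q$, so that $p\in\Pi$. If $\Pi$ is a tangent flow at $(p,t_0)$, this point is regular with normal $e$. If not, Theorem \ref{THopf} with $\partial\mathbb H=\Pi$ shows that it is regular and that its tangent plane differs from the reflected one. In either case $(p,t_0)$ is regular and $e$ is transverse to $M_{t_0}$ at $p$. So a space-time neighborhood of $(p,t_0)$ contains no chords and no singular points. This contradicts $(p,p,t_0)\in Z$ and proves the claim.

Applying the claim to both $e$ and $-e$ gives $m=0$ on $Z$, for every $e$. This is the first assertion of the proposition. In particular, no open piece of $M_t$ lies in a horizontal hyperplane $\{z=\mathrm{const}\}$. So off the axis, the points with non-horizontal tangent plane are dense in $M_t$. Near such a point the horizontal slice is an $(n-1)$-manifold contained in a round $(n-1)$-sphere about the axis. Thus all rotation fields about the axis are tangent to $M_t$ at these points, and by continuity everywhere off the axis. Hence $M_t$ is rotationally symmetric. Let $R(z,t)$ be the radius of its slice at height $z$, with $R=0$ if the slice is empty.

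The tangent plane is never horizontal off the axis. Indeed, near such a point the flow would be a graph $z=h(r,t)$ with each $h(\cdot,t)$ injective. Then $h_r$ has a fixed weak sign, does not vanish identically at any time, and solves a linear parabolic equation. So $h_r\ne0$ by the strong maximum principle.

It follows that $\{R>0\}$ is open and that $R$ is a smooth solution of \eqref{Epde} there. It is continuous at its zeros because it is locally bounded and $M$ is closed. It is continuous at $t=0$ by Lemma \ref{Lends}. Finally, the axis has $\mu_t$-measure zero, since $\mu_t(B_\delta(x))\le C\delta^n$ and $n\ge2$.
\end{proof}

To compare two evolutions, we define the \emph{pinching time} of a profile by
\[T=\inf\{t>0:R(\cdot,t)\text{ has a zero}\}\in[0,\infty].\]
If $0<T<\infty$, the infimum is attained, by continuity and Lemma \ref{Lends}.

\begin{lemma}\label{Lsturm}
Let $R_1,R_2$ be profiles of weak evolutions of $\D$, possibly equal, with pinching times $T_1,T_2$. For $\eps>0$ and $0<t<\min\{T_1,T_2\}$, the function $d(z,t)=R_1(z-\eps,t)-R_2(z,t)$ admits no $z<z'$ with $d(z,t)<0<d(z',t)$.
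\end{lemma}

\begin{proof}
At $t=0$, $d$ equals $\eps\tan\beta$ for $z\le0$ and $-\eps\tan\alpha$ for $z\ge\eps$, and it is linear in between. By Lemma \ref{Lends}, $d(\cdot,t)\to d(\cdot,0)$ uniformly as $t\to0$, and locally in $C^1$ on $(0,\eps)$. So $d(\cdot,t)$ has exactly one zero for small $t>0$. The same lemma gives $d>0$ for $z\ll0$ and $d<0$ for $z\gg0$, uniformly on bounded time intervals. For $0<t<\min\{T_1,T_2\}$, $d$ solves a linear parabolic equation with smooth coefficients. By the Sturmian theorem \cite{Ang}, its number of zeros does not increase.
\end{proof}

\begin{lemma}\label{Lpinch}
Let $M$ be a weak evolution of $\D$ with $T<\infty$.
\begin{enumerate}
\item If $T=0$, then $M_t=\sqrt t\,\Sigma_0$ for $t>0$.
\item There is $z_T$ such that $\{z=z_T\}$ is disjoint from $M_t$ for all $t>T$. Where it is positive, $R(\cdot,T)$ is strictly increasing on $z>z_T$ and strictly decreasing on $z<z_T$.
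\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that if $R(z_0,t_0)=0$ with $t_0>0$, then some horizontal hyperplane misses $M_t$ for all $t>t_0$. A horizontal hyperplane which misses $M_t$ is at positive distance from it, so by avoidance it misses the flow at all later times. Let $X$ be the space-time point on the axis at height $z_0$ and time $t_0$.

If $X\notin M$, then $\{z=z_0\}$ misses $M_{t_0}$. If $X$ is regular, then near it $M_{t_0}$ is a cap $z=h(r)$ with $h$ injective, say $h\ge z_0$. For $z$ slightly less than $z_0$, any point of $M_{t_0}$ at height $z$ would lie in this cap, by continuity of $R$. So there is no such point.

Suppose $X$ is singular, and let $S$ be the time $-1$ slice of a tangent flow at $X$. It is $O(n)$-invariant, so by Lemma \ref{Ltame} it is smooth off the axis. Its tangent cones on the axis are $O(n)$-invariant stationary cones of density less than $2$, hence hyperplanes of multiplicity one. So $S$ is smooth and embedded. It is connected, as each component has Gaussian area at least $1$.

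By Kleene-M{\o}ller \cite{KM}, a complete embedded shrinker of revolution is a hyperplane, the round cylinder about the axis, or compact. The hyperplane is excluded because $X$ is singular. So every tangent flow at $X$ meets $\{z=0,\ t\ge0\}$ only at the space-time origin. If $M$ had points at height $z_0$ and times $t_j\downarrow t_0$, they would converge to $X$ by continuity of $R$. Rescaling by their parabolic distance to $X$ would give another point of a tangent flow in $\{z=0,\ t\ge0\}$. So $\{z=z_0\}$ misses $M_t$ for $t$ slightly greater than $t_0$, and the claim is proved.

If $T=0$, the claim gives $t_j\to0$ and hyperplanes $\{z=z_j\}$ which miss $M_t$ for $t\ge t_j$. By Lemma \ref{Lends}, $|z_j|\le\Lambda\sqrt{t_j}$, and the part of $M_{t_j}$ above $z_j$ is within vertical distance $C\sqrt{t_j}$ of the upper nappe. The part of $M$ above $z_j$ is a Brakke flow for $t\ge t_j$. We apply avoidance to it and to the vertical translates of the upper sheet of $\sqrt{t-t_j}\,\Sigma_0$. It follows that it stays within vertical distance $C\sqrt{t_j}$ of that sheet. The same holds below $z_j$. Letting $j\to\infty$ gives $M_t\subset\sqrt t\,\Sigma_0$. Off the axis, $M_t$ is open, closed and nonempty in each sheet, so equality holds. This proves (1), and also (2) in this case, with $z_T=0$.

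If $T>0$, the claim gives $z_T$, and $R(z_T,T)=0$ by continuity. Apply Lemma \ref{Lsturm} with $R_1=R_2=R$ and small $\eps$, and let $t\uparrow T$. We find that there are no $z<z'$ in $\{R(\cdot,T)>0\}$ with $R_z(z,T)>0>R_z(z',T)$. Hence $R(\cdot,T)$ is nonincreasing below $z_T$ and nondecreasing above it. The monotonicity is strict where $R>0$, because positive solutions of \eqref{Epde} are real analytic in $z$.
\end{proof}

\begin{proposition}\label{Porder}
The profiles of any two weak evolutions of $\D$ satisfy $R_1\le R_2$ everywhere or $R_2\le R_1$ everywhere.
\end{proposition}

\begin{proof}
Let $T=\min\{T_1,T_2\}$, and suppose first that $T>0$. Let $\eps\to0$ in Lemma \ref{Lsturm}, and do the same with $R_1$ and $R_2$ interchanged. This shows that for each $t<T$ the function $(R_1-R_2)(\cdot,t)$ does not change sign. After relabeling, $R_1\le R_2$ at a sequence of times tending to $0$. The difference tends to $0$ as $|z|\to\infty$, locally uniformly in $t$. On compact subintervals of $(0,T)$ it solves a linear parabolic equation with bounded zeroth order coefficient. So $R_1\le R_2$ for all $t<T$ by the maximum principle.

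We are done if $T=\infty$. If $0<T<\infty$, then $R_1(\cdot,T)$ has a zero, so $T_1=T$. If $T=0$, label the flows so that $T_1=0$. In both remaining cases $T=T_1<\infty$, and $R_1\le R_2$ up to and including time $T$.

Take $z_T$ from Lemma \ref{Lpinch} for the first flow. The restriction $M^+$ of that flow to $\{z>z_T\}$ is a Brakke flow for $t\ge T$, since $\{z=z_T\}$ has measure zero at time $T$ and misses the flow afterwards. Let $z_+$ be the largest zero of $R_1(\cdot,T)$. For $\zeta\ge z_+$ and $\eps>0$,
\[R_1(\zeta,T)<R_1(\zeta+\eps,T)\le R_2(\zeta+\eps,T).\]
So the support of the initial measure of $M^+$, translated upward by $\eps$, is disjoint from the second flow at time $T$. Their distance is positive by Lemma \ref{Lends}.

Now let $t>T$ and $\zeta>z_T$ with $R_1(\zeta,t)>0$. Avoidance gives $R_2(\zeta+\eps,t)\ne R_1(\zeta,t)$ for all $\eps>0$. Since $R_2(\cdot,t)$ is continuous and tends to infinity, $R_2(\zeta,t)\ge R_1(\zeta,t)$. The region $z<z_T$ is treated in the same way.
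\end{proof}

Since the dilations of a weak evolution are again weak evolutions, Proposition \ref{Porder} also determines the flows which are not self-similar.

\begin{proposition}\label{Plimits}
For every weak evolution $M$ of $\D$, the dilations $M^\lambda$ converge to self-similar weak evolutions as $\lambda\to0$ and as $\lambda\to\infty$. If $M$ is not self-similar, the two limits are distinct, no other self-similar weak evolution lies between them, and every weak evolution with the same unordered pair of limits is a dilation of $M$.
\end{proposition}

\begin{proof}
Put $V(z,\tau)=e^{-\tau/2}R(e^{\tau/2}z,e^\tau)$. The dilations of $M$ correspond to the translates $V_h=V(\cdot,\cdot+h)$. By Proposition \ref{Porder}, each $h>0$ satisfies $V_h\ge V$ or $V_h\le V$. One alternative holds for a sequence $h_j\to0$. It then holds for all their positive integer multiples, and by continuity for all $h>0$. Thus $V$ is monotone in $\tau$.

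By Lemma \ref{Lends}, any sequence of dilations subconverges to a weak evolution. The profiles converge pointwise: this follows from smooth convergence where the limit profile is positive, and from Hausdorff convergence where it vanishes. So the limits as $\lambda\to0$ and $\lambda\to\infty$ exist and are self-similar. Their profiles at time $1$ are $P=\inf_\tau V$ and $Q=\sup_\tau V$, in some order. If $P=Q$, then $M$ is self-similar.

Suppose $P\ne Q$. Any self-similar profile is comparable with $V$, so it is at most $P$ or at least $Q$. Let $\widetilde V$ come from another weak evolution with limits $P$ and $Q$. The closed sets $\{h:V_h\le\widetilde V\}$ and $\{h:V_h\ge\widetilde V\}$ cover $\R$. Neither is empty, since otherwise $\widetilde V\le P$ or $\widetilde V\ge Q$. So they intersect, and $\widetilde V=V_h$ for some $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TClass}]
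If $R(z,t)$ is the profile of a weak evolution of $\D_\alpha$, then so is $R(-z,t)$. The two are ordered, hence equal. A self-similar weak evolution has $T=0$ or $T=\infty$. In the first case it is the flow of $\Sigma_0$. In the second it is the flow of $\{r=U_\rho(z)\}$ with $\ell(\rho)=\tan\alpha$. Conversely, each such $\rho$ gives a weak evolution by \eqref{Easym}.

So Proposition \ref{Pfold} gives the stated list of self-expanders. They are ordered by their radii at $z=0$. By Proposition \ref{Plimits}, up to dilation there is at most one further flow for each consecutive pair, and there are no others. It remains to construct a flow from $\Sigma_1$ to each of its neighbors.

Let $\rho_1$ be the neck radius of $\Sigma_1$. Let $\varsigma=-1$, or let $\varsigma=1$ if $\alpha>\crit$. For small $\eps>0$ and $\rho=\rho_1+\varsigma\eps$, Proposition \ref{Pfold} gives $\varsigma(\ell(\rho)-\ell(\rho_1))<0$. By \eqref{Easym} with $j=1$,
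\[U_\rho-U_{\rho_1}=(\ell(\rho)-\ell(\rho_1))|z|+O(\eps)\]
uniformly in $z$. Given a small $\delta>0$, we can therefore fix $\eps\in(0,\delta)$ such that $\varsigma(U_\rho-U_{\rho_1})\le\delta/2$ on $\R$.

Let $N_\delta$ be an admissible flow which starts at time $1$ from $\{r=U_{\rho_1}(z)+\varsigma\delta\}$. These flows have uniformly bounded entropy. Each agrees with the classical solution of \eqref{Epde} while the latter exists, so $N_\delta$ converges to $\sqrt t\,\Sigma_1$ as $\delta\to0$. By avoidance, $N_\delta$ stays in the dilation invariant region
\[K_\rho=\big\{\varsigma\big(r-\sqrt t\,U_\rho(z/\sqrt t)\big)\ge0\big\}.\]
This region does not contain the neck of $\sqrt t\,\Sigma_1$.

Choose $0\le\chi\in C_c(\R^{n+1})$ which is positive somewhere on $\Sigma_1$ and vanishes on the other self-expanders in the list. Define
\[\Phi(M)=\int_1^2\!\!\int\chi(x/\sqrt t)\,d\mu_t\,dt.\]
This is continuous under convergence of flows of bounded entropy, and $\Phi(M^\lambda)$ is continuous in $\lambda$. Let $2\gamma>0$ be its value on the flow of $\Sigma_1$.

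Fix $\delta$. By Lemma \ref{Lends}, $N_\delta^\lambda$ subconverges as $\lambda\to\infty$ to a weak evolution contained in $K_\rho$. By Proposition \ref{Plimits}, dilations of that evolution converge to a self-similar one in $K_\rho$, on which $\Phi$ vanishes. Hence $\Phi(N_\delta^\lambda)<\gamma$ for some $\lambda\ge1$.

On the other hand, $\Phi(N_\delta^\lambda)\to2\gamma$ as $\delta\to0$, locally uniformly in $\lambda\ge1$. So for small $\delta$ there is a least $\lambda_\delta\ge1$ with $\Phi(N_\delta^{\lambda_\delta})=\gamma$, and $\lambda_\delta\to\infty$ as $\delta\to0$. By Lemma \ref{Lends}, $N_\delta^{\lambda_\delta}$ subconverges to a weak evolution $M\subset K_{\rho_1}$ with
\[\Phi(M)=\gamma,\qquad\Phi(M^\lambda)\ge\gamma\quad\text{for }\lambda\le1.\]
Thus $M$ is not self-similar, and its limit as $\lambda\to0$ is $\Sigma_1$. Its other limit lies in $K_{\rho_1}$. It is therefore $\Sigma_0$ if $\varsigma=-1$, and $\Sigma_2$ if $\varsigma=1$.

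The flow to $\Sigma_2$ has $R\ge\rho_1\sqrt t$, so it is smooth for $t>0$. The flow to $\Sigma_0$ has $T>0$ by Lemma \ref{Lpinch}. Since $\Sigma_0$ misses $\{z=0\}$, Hausdorff convergence and Lemma \ref{Lends} give $R(0,t)=0$ for large $t$. So $T<\infty$, and the flow disconnects at time $T$ by Lemma \ref{Lpinch}.
\end{proof}

We close by returning to the immersed self-expanders considered in \cite{FM}.

\begin{proposition}
Let $\Sigma$ be a properly immersed self-expander, not necessarily connected. Suppose that outside a compact set it consists of two graphs over the nappes of $\D_{\alpha,\beta}$, whose gradients tend to zero at infinity. Then $\Sigma$ is embedded and rotationally symmetric. If $\alpha=\beta$, it is one of the at most three self-expanders of Theorem \ref{TClass}.
\end{proposition}

\begin{proof}
The flow $\sqrt t\,\Sigma$ is an integral Brakke flow starting from $\D_{\alpha,\beta}$. Its Gaussian densities are less than $2$ by Proposition \ref{Pentropy}, so $\Sigma$ has no multiple points. The flow is therefore a weak evolution, and Theorems \ref{TMain} and \ref{TClass} apply.
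\end{proof}

\end{document}
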